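# Minimal theories at a strongly compact cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let θ be strongly compact. Shelah characterized the complete $L_{\theta,\theta}$-theories for which some expansion forces *local* saturation, and asked for a characterization for *full* saturation. We give one, and show that neither of two natural generalizations of superstability is the right condition. For Keisler's order, we show that the characterization of the minimal theories stated by Shelah fails: an unstable theory of linear orders is minimal. We replace it with a correct characterization, which becomes combinatorial when θ is indestructible. We also compute the saturation of ultrapowers of all stable theories, minimal or not.

## 1. Introduction

### Setting

Throughout, θ is an uncountable strongly compact cardinal, and λ denotes a cardinal with $\lambda=\lambda^{<\theta}\ge\theta$. *Small* means of cardinality less than θ. Tuples are small and ultrafilters are θ-complete. Formulas, theories and elementarity refer to $L_{\theta,\theta}$. The theory $T$ is complete, has no small models, and has a vocabulary τ of size at most θ. Formulas are coded as elements of $V_\theta$.

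A set of formulas with parameters in $N$ is *consistent* if every small subset is realized in $N$. The model $N$ is *μ-saturated* if it realizes every consistent set of fewer than μ formulas in a tuple $x$. It is *locally μ-saturated* if this holds for sets of instances of one formula. Definition by cases lets us replace "one formula" by "a small set of formulas".

Let $\Phi^x$ be the set of all formulas $\varphi(x,y)$, with $y$ arbitrary. For $\Delta\subseteq\Phi^x$, let $S_\Delta(N)$ be the set of complete consistent Δ-types over $N$. Put $S^x(N)=S_{\Phi^x}(N)$.

An ultrafilter $D$ on $I$ is *λ-regular* if there are small sets $w_i\subseteq\lambda$ with $\{i:\xi\in w_i\}\in D$ for all $\xi<\lambda$. Shelah [S] studies two kinds of minimality.

* $T$ is (locally) **λ-minimal** if $M^\lambda/D$ is (locally) $\lambda^+$-saturated for every $M\models T$ and every λ-regular $D$ on λ. These are the least theories in his version of Keisler's order [K].
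* $T$ is (locally) **$(\lambda,\theta)$-minimal** if every complete $T_0\supseteq T$ with at most λ new symbols has a consistent extension $T_1$, with at most λ new symbols, whose models of size $>\lambda$ have (locally) $\lambda^+$-saturated τ-reducts.

A *ladder* of length κ for φ is a sequence $(a_i,b_i)_{i<\kappa}$ with $\varphi(a_i,b_l)\iff i<l$. The theory is **stable** ("1-stable" in [S]) if no model has a ladder of length θ.

For small Δ, let $\operatorname{spec}(\Delta)$ be the set of cardinals $\nu<\theta$ such that some set of ν instances of members of Δ is omitted, although all its subsets of smaller cardinality are realized. This does not depend on the model. For $\Phi\subseteq\Phi^x$ put
$$g_\Phi(\alpha)=\min\big(\operatorname{spec}(\Phi\cap V_\alpha)\setminus\alpha\big),\qquad \min\varnothing=\theta .$$
The theory has the **ncp** if every $\operatorname{spec}(\Delta)$ is bounded in θ. It has the **global ncp** if, for every $x$ and every normal measure on θ, we have $g_{\Phi^x}=\theta$ almost everywhere. These are reformulations of [S, 3.1 and 4.1]. The global ncp implies the ncp.

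### Previous results

For countable first-order theories, Shelah proved that some expansion forces saturation exactly when the theory is superstable without the finite cover property ([S1, Ch. VI]; see also [BGS]). For $L_{\theta,\theta}$ and $\lambda\ge2^\theta$, the best results I know are those of [S]:

1. $T$ is locally $(\lambda,\theta)$-minimal iff it is stable with the ncp (Conclusion 3.19).
2. If types over models are definable, the ncp implies local λ-minimality and the global ncp implies λ-minimality (Theorems 3.15 and 4.6). The respective ncp conditions are necessary (Claims 3.6 and 4.3).

Conclusions 3.20 and 4.9 of [S] also assert that definability of types is necessary in (2). Question 4.10(2) asks for a characterization of full $(\lambda,\theta)$-minimality. It suggests using the condition that every type over a model is almost definable over a small set.

### New results

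Call $T$ **predictable** if, for every increasing sequence $\langle\Delta_i:i<\theta\rangle$ of small subsets of any $\Phi^x$, there is $\gamma<\theta$ such that every $M\models T$ has a *predictor* for $\langle\Delta_i:i\le\gamma\rangle$. A predictor assigns to each $i<\gamma$ and $q\in S_{\Delta_i}(M)$ a set $F(i,q)\subseteq S_{\Delta_{i+1}}(M)$ of size at most $|\gamma|$, so that
$$\forall p\in S_{\Delta_\gamma}(M)\ \ \exists i<\gamma\quad p{\restriction}\Delta_{i+1}\in F(i,\,p{\restriction}\Delta_i).$$

Our first theorem passes from local to full saturation in (1), answering Shelah's question.

**Theorem 1.** *The following are equivalent.*

* *(a) $T$ is stable and predictable, and has the global ncp.*
* *(b) Every consistent $T_0\supseteq T$ has a consistent extension $T_1$, with at most $2^\theta$ new symbols, such that the τ-reduct $N$ of every model of $T_1$ is $|N|$-saturated.*
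* *(c) For some consistent $T_1\supseteq T$, of any size, all sufficiently large models of $T_1$ have $(2^\theta)^+$-saturated τ-reducts.*

*Hence, for each $\lambda\ge2^\theta$, condition (a) is equivalent to $(\lambda,\theta)$-minimality.*

We take *almost definable over $A$* to mean definable over every elementary submodel containing $A$. Call $T$ *λ-stable* if $|S^x(M)|\le\lambda$ whenever $|M|=\lambda$. Neither notion can replace predictability.

**Theorem 2.** *There are two stable theories with the global ncp such that:*

1. *the first is predictable, but has a type over a model that is not almost definable over any small set;*
2. *the second is λ-stable for every λ, including $\lambda=\theta$, but is not predictable.*

For Keisler's order, stability turns out not to be necessary.

**Theorem 3.** *There is a theory of linear orders that is λ-minimal for every λ. It is unstable and has an undefinable type over a model.*

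Thus Conclusions 3.20 and 4.9 of [S] are false as stated. The proof there gives a failure of $\chi^+$-saturation for $\chi=\operatorname{cf}(\theta^\lambda/D)$, but this χ exceeds λ when $D$ is λ-regular.

Call $\varphi(x,y)$ **learnable** if, for some $\gamma<\theta$, some model of $T$ has an expansion by relations $R_i$ satisfying
$$\forall x\ \forall\langle y_i:i<\gamma\rangle\ \bigvee_{i<\gamma}\big(R_i(\langle y_l:l\le i\rangle)\leftrightarrow\varphi(x,y_i)\big).\tag{L}$$
The relations form a learner that cannot be wrong γ times in a row. This is a transfinite form of Littlestone's mistake bound [Li], whose connection with first-order stability was observed by Chase and Freitag [CF]. Call $T$ learnable if every formula is. By Lemma 11, learnability of φ means that φ-types are definable *in some expansion*.

**Theorem 4.** *Consider the following conditions.*

* *(i) $T$ is learnable and has the ncp.*
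* *(ii) For every ultrapower $M^J/E$ of a model of $T$ and every φ, each member of $S_\varphi(M^J/E)$ is an ultraproduct of members of $S_\varphi(M)$.*
* *(iii) $T$ is locally λ-minimal for every λ.*
* *(iv) $T$ is locally λ-minimal for some $\lambda\ge2^\theta$.*

*Then (i) ⇒ (ii) ⇔ (iii) ⇒ (iv). Moreover, $T$ is λ-minimal for every λ iff it satisfies (ii) and has the global ncp.*

*If θ remains strongly compact after adding $2^\theta$ Cohen subsets of θ, then (i)–(iv) are equivalent. In that case, for each $\lambda\ge2^\theta$, $T$ is λ-minimal iff it is learnable and has the global ncp.*

The extra hypothesis holds for a Laver-indestructible supercompact cardinal [La2]. It is used only for (iv) ⇒ (i), and I do not know whether it can be removed.

Finally, we treat all stable theories, without assuming that the ultrafilter is regular. Write $j_D$ for the ultrapower embedding of $V$.

**Theorem 5.** *Let $T$ be stable, $M\models T$, and $|\theta^I/D|>\lambda$. Then $M^I/D$ is $\lambda^+$-saturated iff $j_D(g_{\Phi^x})(\theta)\ge\lambda^+$ for every $x$. It is locally $\lambda^+$-saturated iff $j_D(g_\Delta)(\theta)\ge\lambda^+$ for every small Δ.*

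The local parts of Theorems 4 and 5 hold for vocabularies of any size, by passing to reducts.

## 2. Tools

We freely use compactness, Łoś's theorem, Skolem functions and the Löwenheim–Skolem theorem for $L_{\theta,\theta}$. By strong compactness, every consistent set extends to a complete type.

### Regular ultrapowers

Let $D$ be λ-regular on $I$, with witness $\langle w_i\rangle$. Such ultrafilters exist on $I=\lambda$. The following facts are standard.

**(U1)** $M^I/D$ realizes every consistent set $\{\psi_\xi:\xi<\lambda\}$ over $M$, in any number of variables. Indeed, at coordinate $i$ we realize $\{\psi_\xi:\xi\in w_i\}$. So every model of $T$ of size at most λ embeds elementarily in $M^I/D$.

**(U2)** Whether $M^I/D$ is (locally) $\lambda^+$-saturated does not depend on $M\models T$. This is Keisler's argument. Given a consistent set $\{\varphi_\xi(x,[b_\xi]):\xi<\lambda\}$ and another model $M'$, choose $b'_\xi(i)$ in $M'$ so that the same subsets of $w_i$ index realized sets in $M$ and in $M'$. The resulting set over $M'^I/D$ is consistent, and a realization can be copied back coordinatewise.

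**(U3)** $(M^I/D)^J/E$ is the ultrapower of $M$ by a λ-regular ultrafilter on $I\times J$. So if $T$ is (locally) λ-minimal and $|J|\le\lambda$, then every $M\models T$ has an elementary extension $M'$ such that $M'^J/E$ is (locally) $\lambda^+$-saturated.

### Convergent sequences

In this subsection $T$ is stable. By compactness, each φ has an infinite cardinal $\kappa_\varphi<\theta$ such that neither φ nor ¬φ has a ladder of length $\kappa_\varphi$. The next lemma is a version of Shelah's construction of convergent sequences [S2].

**Lemma 6.** *Let $p$ be a set of instances over $N\models T$ of members of Φ. Let $\mu>|\Phi|$ be regular, with $\nu^{\kappa_\varphi}<\mu$ for all $\nu<\mu$ and $\varphi\in\Phi$. Suppose every subset of $p$ of size less than μ is realized. Then there are tuples $a_\xi$ in $N$, for $\xi<\mu$, such that each $\varphi(x,b)\in p$ fails at $a_\xi$ for fewer than $\kappa_\varphi$ indices ξ.*

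*Proof.* At stage ξ, consider each $\varphi\in\Phi$ and each $u\subseteq\xi$ of size less than $\kappa_\varphi$. If possible, choose an instance $\varphi(x,b_{\varphi,u})\in p$ that fails at $a_\eta$ for all $\eta\in u$, keeping any earlier choice. Fewer than μ instances have been chosen, so we may let $a_\xi$ satisfy them all.

Suppose $\varphi(x,b)\in p$ fails at $a_{\xi_i}$ for an increasing sequence $\langle\xi_i:i<\kappa_\varphi\rangle$. Then $b_l=b_{\varphi,\{\xi_i:i<l\}}$ was chosen by stage $\xi_l$. Hence $\neg\varphi(a_{\xi_i},b_l)$ holds iff $i<l$, a contradiction. ∎

For small Δ, fix an infinite cardinal $\kappa_\Delta<\theta$ bounding $|\Delta|$ and all $\kappa_\varphi,\kappa_{\neg\varphi}$ for $\varphi\in\Delta$. A sequence $z=\langle a_\xi:\xi<\kappa_\Delta\rangle$ determines a set $q_\Delta(z)$ as follows. It contains $\varphi(x,b)$ if that formula fails at fewer than $\kappa_\Delta$ terms of $z$, and contains $\neg\varphi(x,b)$ otherwise. We call $z$ a *code* for this set. Inclusion and equality of coded sets are expressible by formulas, and consistency by a set of formulas.

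**Corollary 7.** *(a) For small Δ, every $q\in S_\Delta(N)$ has a code in $N$. In particular, $q$ is definable.*

*(b) Suppose $N$ is $\theta^+$-saturated and is the union of an increasing chain $\langle N_i:i<\theta\rangle$. For every $p\in S^x(N)$ there is $i$ such that $p{\restriction}\Delta$ has a code in $N_i$ for every small Δ.*

*Proof.* For (a), apply Lemma 6 with $\mu=(2^{\kappa_\Delta})^+$. Any $\kappa_\Delta$ terms of the resulting sequence form a code. For (b), apply it with $\mu=\theta^+$. Some $N_i$ contains $\theta^+$ of the terms. ∎

### Frames

We treat ultrapowers and expansions together by working inside a model of set theory, as Ulrich [U] does in the first-order case.

A **frame** is a transitive set $W$, closed under small sequences, with a map $j:V_{\theta+1}\to W$ such that:

* $j$ is the identity on $V_\theta$, and $j\theta>\theta$;
* for some ordinal $\chi>\theta$ of cofinality at least θ, the structures $(V_\chi,\in,A)_{A\subseteq V_\theta}$ and $(W,\in,jA)_{A\subseteq V_\theta}$ have the same first-order theory.

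Every $A\subseteq V_\theta$ belongs to $W$, since $A=jA\cap V_\theta$. As usual, $\{A\subseteq\theta:\theta\in jA\}$ is a normal measure.

A *model in the frame* is the τ-reduct $N$ of a structure $\hat N\in W$ that $W$ regards as a model of $jT$. Closure under small sequences makes satisfaction of $L_{\theta,\theta}(\tau)$-formulas absolute, so $N\models T$. Lemma 6 holds in $V_\chi$ for $\mu\le\theta$, hence in $W$ for $\mu\le j\theta$.

If $j_D\theta>\theta$, then $M^I/D$ is a model in the frame $W=j_D(V_\chi)$ for large χ. This frame is closed under θ-sequences.

For $\Phi\subseteq\Phi^x$, compute $\operatorname{spec}(\Phi)$ in $W$ for the theory $jT$. Let $\nu_\Phi$ be its least member $\ge\theta$, or $j\theta$ if there is none. Since $j\Phi\cap V_\theta=\Phi$, this is the value at θ of $W$'s version of $g_\Phi$. In particular, the global ncp implies $\nu_{\Phi^x}=j\theta$ in every frame.

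**Lemma 8.** *Let $N$ be a model in a frame.*

* *(a) If $\nu_\Phi<j\theta$, then $N$ omits a consistent set of at most $|\nu_\Phi|$ instances of Φ.*
* *(b) Every consistent set of instances of Φ that belongs to $W$ and has size less than $\nu_\Phi$ in $W$ is realized.*

*Proof.* For (a), take a witness in $W$ to $\nu_\Phi\in\operatorname{spec}(\Phi)$. Its small subsets belong to $W$ and have size less than θ there, so they are realized. For (b), the least $W$-cardinality of a counterexample would be a member of the spectrum in $[\theta,\nu_\Phi)$. ∎

For a normal measure $U$ we have $|j_U\theta|=2^\theta$. So part (a) gives Shelah's necessity result.

**Corollary 9.** *If $T$ fails the global ncp, there is a normal measure $U$ such that $M^\theta/U$ is not $(2^\theta)^+$-saturated for any $M\models T$. If $T$ fails the ncp, the same holds for local saturation.* ∎

### Proof of Theorem 5

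We have $j_D\theta\ge\lambda^+$, so necessity follows from Lemma 8(a).

For sufficiency, let Γ be a consistent set of at most λ instances of Φ over $N=M^I/D$. Here Φ is either $\Phi^x$ or a small set closed under negation. Extend Γ to $p\in S_\Phi(N)$. Each $p{\restriction}\varphi$ has a code and so belongs to $W$. Closure under θ-sequences gives $p\in W$.

Let μ be the true $\lambda^+$. It is regular in $W$. Since $\lambda^{<\theta}=\lambda$, we have $(\nu^\kappa)^W<\mu$ for $\nu<\mu$ and $\kappa<\theta$. By Lemma 8(b), we may apply Lemma 6 to $p$ inside $W$. The formulas of Γ exclude at most λ of the resulting $\lambda^+$ indices, so some $a_\xi$ realizes Γ. ∎

## 3. Proof of Theorem 1

Clearly (b) implies $(\lambda,\theta)$-minimality for $\lambda\ge2^\theta$, and this implies (c).

### (a) implies (b)

**Step 1: the expansion.** Let $\chi=\theta+\theta$. Take new symbols $E,h,m,d$ and $c_A$ for $A\subseteq V_\theta$. Form $T_1$ by adding to $T_0$:

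* the $L_{\theta,\theta}$-theory of $(V_\chi,\in,A)_{A\subseteq V_\theta}$, written with $E$ and the $c_A$;
* the sentences $c_\alpha\mathrel E d\mathrel E c_\theta$ for $\alpha<\theta$;
* the set-theoretic statement "$m$ is a model of $c_T$ with universe $c_\theta$";
* sentences saying that $h$ is a bijection from the whole universe onto the $E$-members of $c_\theta$, carrying each symbol of τ to its interpretation in $m$.

To satisfy a small part of $T_1$, take a model $M$, with universe θ, of $T$ and the relevant part of $T_0$. Take $X\prec(V_\chi,\in)$ of size θ containing $M{\restriction}\tau$, all ordinals $\le\theta$, and the relevant sets $A$. Pull $M$ back along a bijection $h:X\to\theta$. Let $m=M{\restriction}\tau$, and let $d<\theta$ be large enough. Thus $T_1$ is consistent.

In any model of $T_1$, the relation $E$ is well-founded and extensional, and its transitive collapse $W$ is closed under small sequences. Put $jA=c_A^W$. Every element of $V_\theta$ is characterized by an $L_{\theta,\theta}$-formula, so $j$ fixes $V_\theta$ pointwise. The element $d$ shows that $j\theta>\theta$. Hence the τ-reduct is isomorphic to a model $N$ in a frame, with universe $j\theta$. Since $P(\theta)\subseteq W$, we have $|N|\ge2^\theta$.

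**Step 2: every $p\in S^x(N)$ belongs to $W$.** Write $\Phi_\alpha=\Phi^x\cap V_\alpha$ and $p_\alpha=p{\restriction}\Phi_\alpha$. Each $p_\alpha$ has a code, so $p_\alpha\in W$. By the global ncp and Lemma 8(b), $W$ regards $p_\alpha$ as a member of $S_{\Phi_\alpha}(\hat N)$.

Let $G\subseteq V_\theta$ be the set of increasing sequences $s=\langle\alpha_i:i\le\gamma\rangle$ such that every model of $T$ has a predictor for $\langle\Phi_{\alpha_i}:i\le\gamma\rangle$. Then $G\in W$, and for each $s\in G$ there is in $W$ a predictor $F_s$ for $\hat N$. Choose the sequence $\langle F_s:s\in G\rangle$ inside $W$. For $\alpha<\theta$ put
$$K_\alpha=\bigcup\{F_s(i,p_\alpha): s=\langle\alpha_l:l\le\gamma\rangle\in G,\ i<\gamma,\ \alpha_i=\alpha\}.$$
Each $K_\alpha$ belongs to $W$ and has size at most θ there.

There is α such that $p_\beta\in K_\alpha$ for all $\beta>\alpha$. Otherwise, choose an increasing sequence $\langle\alpha_i:i<\theta\rangle$ with $p_{\alpha_{i+1}}\notin K_{\alpha_i}$ for all $i$. By predictability, some initial segment $s=\langle\alpha_i:i\le\gamma\rangle$ lies in $G$. Then $F_s$ fails on $p_{\alpha_\gamma}$, a contradiction.

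Fix such an α and a surjection $\theta\to K_\alpha$ in $W$. Through this surjection, $\langle p_\beta:\alpha<\beta<\theta\rangle$ is coded by a subset of $\theta\times\theta$. That subset belongs to $W$, so $p\in W$.

**Step 3: saturation.** Apply Lemma 6 to $p$ inside $W$, with $\mu=j\theta$. Its hypotheses hold by Lemma 8(b) and because $j\theta$ is inaccessible in $W$. A subset of $p$ of size less than $|N|=|j\theta|$ excludes fewer than $|j\theta|$ indices, so it is realized.

### (c) implies (a)

Add to $T_1$ a large set of distinct constants, and then Skolem functions. Now every model of $T_1$ has a $(2^\theta)^+$-saturated τ-reduct. Corollary 9 gives the global ncp.

**Stability.** We adapt the idea of [S, 3.14]. Suppose $T$ is unstable. By compactness, some $N\models T_1$ has a ladder $(a_\xi,b_\xi)_{\xi<\theta}$ for a τ-formula φ. Let $p\in S_\varphi(N)$ be the limit of the φ-types of the $a_\xi$ along a normal measure. Then $\neg\varphi(x,b_\eta)\in p$ for all η.

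Let Σ consist of the following formulas in tuples $x_i,x_i',y_i$, for $i<\theta$:

* $\varphi(x_i,y_l)\wedge\neg\varphi(x_i',y_l)$, for $i<l$;
* $\varphi(x_i,t)\leftrightarrow\varphi(x_i',t)$, for each tuple $t$ of terms in the variables of index less than $i$.

We can satisfy any small part of Σ in $N$ by recursion on $i$. Choose $\xi_i$, larger than its predecessors, so that $a_{\xi_i}$ agrees with $p$ at the values of the relevant $t$. Put $x_i=a_{\xi_i}$ and $y_i=b_{\xi_i}$. By $\theta^+$-saturation, choose $x_i'$ agreeing with $p$ at those values and at every $b_\eta$.

Now take a model of $T_1$ generated by a realization of Σ. Every tuple in it is given by terms in variables of bounded index. So it omits the consistent set $\{\varphi(x_i,y)\wedge\neg\varphi(x_i',y):i<\theta\}$, a contradiction.

**Predictability.** Given $\langle\Delta_i:i<\theta\rangle$, write $q_i$ for $q_{\Delta_i}$, and let $z_i$ be variables for a $\Delta_i$-code. Let Σ now say:

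1. each $q_i(z_i)$ is consistent, and $q_i(z_i)\subseteq q_l(z_l)$ for $i<l$;
2. $q_{i+1}(z_{i+1})\ne q_{i+1}(t)$, for each tuple $t$ of terms in $\langle z_l:l\le i\rangle$ of the appropriate length.

Suppose $T_1\cup\Sigma$ is consistent. Let $N$ be generated by a realization, and let $N_i$ be generated by $\langle z_l:l\le i\rangle$. Extend $\bigcup_iq_i(z_i)$ to $p\in S^x(N)$. By Corollary 7(b), for some $i$ the type $p{\restriction}\Delta_{i+1}$ has a code in $N_i$. This contradicts clause 2.

Hence some small $\Sigma_0\subseteq\Sigma$ is inconsistent with $T_1$. Let $\gamma<\theta$ be an infinite cardinal larger than $|\Sigma_0|$ and all indices occurring in $\Sigma_0$.

Given $M\models T$, embed it elementarily in the reduct of some $N\models T_1$. Fix a code in $M$ for every $\Delta_i$-type over $M$, for each $i\le\gamma$. To define $F(i,q)$, take the tuples $t$ occurring in the inequalities of $\Sigma_0$ at index $i$. Evaluate them in $N$ at the fixed codes of $q{\restriction}\Delta_l$, for $l\le i$. Let $F(i,q)$ consist of the restrictions to $M$ of the consistent sets coded by these values.

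For $p\in S_{\Delta_\gamma}(M)$, the fixed codes of its restrictions satisfy clause 1 in $M$, hence in $N$. So they violate an inequality of $\Sigma_0$. This gives $p{\restriction}\Delta_{i+1}\in F(i,p{\restriction}\Delta_i)$ for some $i<\gamma$. ∎

## 4. Proof of Theorem 2

### A family of stable theories

Let $P\subseteq V_\theta$ be a partial order, partitioned into levels $P_i$ of size θ, for $i<\theta$. Let $M_P$ consist of the sequences $t\in\prod_{i<\alpha}P_i$, with $\alpha<\theta$, whose domain can be divided into finitely many intervals on each of which $t$ is increasing. Equip it with the functions $f_\alpha(t)=t{\restriction}\alpha$, for $\alpha<\theta$. Let $T_P$ be its theory.

In a model of $T_P$, an element fixed by some $f_\alpha$ is a *node*, and the least such α is its *level*. Other elements are *leaves*. Write $s\le t$ if $s=t$ or $s=f_\alpha(t)$ for some α. The *cone* of a node $s$ is $\{t:s\le t\}$.

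A *branch* is a chain with a node on every level below θ. Every leaf lies over a unique branch. A chain with a node on every level below a limit ordinal $\delta<\theta$ has at most one upper bound on level δ, which we call its *limit*.

Let $\operatorname{cl}(A)$ be the closure of $A$ under the $f_\alpha$ and under those limits that exist. A chain contained in the union of two downward closed sets is contained in one of them. Hence $\operatorname{cl}(A\cup B)=\operatorname{cl}(A)\cup\operatorname{cl}(B)$. Existence of a limit is expressible by a formula. So elementary submodels are closed, and tuples with the same type have isomorphic closures.

Call $N\models T_P$ **full** if:

* cones of nodes on the same level are isomorphic;
* every node has $|N|$ immediate successors, and every branch has $|N|$ leaves over it;
* every type over ∅ is realized.

**Lemma 10.** *(a) If $N$ is the τ-reduct of $jM_P$ in a frame $W$, and every branch of $N$ belongs to $W$, then $N$ is full.*

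*(b) If $N$ is full and $0<|A|,|A'|<|N|$, every isomorphism $\operatorname{cl}(A)\to\operatorname{cl}(A')$ extends to an automorphism of $N$.*

*(c) Every full model $N$ is $|N|$-saturated.*

*(d) $T_P$ is stable and has the global ncp.*

*Proof.* (a) For $t\in M_P$, whether $t^\frown u\in M_P$ depends only on $u$ and the length of $t$. This gives the assertions about cones and successors.

The union $t$ of any branch has an increasing tail. Otherwise, since $\operatorname{cf}\theta>\omega$, some proper initial segment of limit length would have no increasing tail. So if $t\in W$, then $t\in jM_P$, and its $|j\theta|=|N|$ extensions are leaves over the branch.

A type Γ over ∅ belongs to $W$, and there it is a subset of $j\Gamma$ of size less than $j\theta$. Hence it is realized.

In particular, regular ultrapowers of $M_P$ are full. By (U1), every model has arbitrarily large full elementary extensions.

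(b) The complement of $\operatorname{cl}(A)$ consists of cones of immediate successors of nodes in $\operatorname{cl}(A)$, together with leaves over branches contained in $\operatorname{cl}(A)$. There are exactly $|N|$ such cones at each node, and exactly $|N|$ such leaves over each branch. The same holds for $A'$. Match these pieces, using the isomorphisms between cones.

(c) Let $A\subseteq N$ with $0<|A|<|N|$, and let $a$ be a tuple in a full $N'\succ N$. Choose $a'$ in $N$ with the same type over ∅, and let $h:\operatorname{cl}(a)\to\operatorname{cl}(a')$ be the induced isomorphism.

Every element of $\operatorname{cl}(a)\setminus N$ lies above a unique minimal such element $s$. This $s$ is an immediate successor of a node of $N$, or a leaf over a branch of $N$. The set of these $s$ is small. Choose distinct replacements $s^*\in N\setminus\operatorname{cl}(Aa)$ over the same nodes or branches.

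Define a map on $\operatorname{cl}(Aa)$ as follows. It fixes $\operatorname{cl}(Aa)\cap N$ and sends each $s$ to $s^*$. Above a node $s$, it is $h$ followed by an isomorphism between the cones of $h(s)$ and $s^*$ in $N$. Its range is closed, since a chain in the range either lies in the fixed part or eventually lies in one of the copied cones. So it is an isomorphism onto $\operatorname{cl}(Aa^*)$, where the image $a^*$ of $a$ lies in $N$. By (b), $a^*$ realizes $\operatorname{tp}(a/A)$.

(d) If $T_P$ were unstable, some formula would linearly order a sequence of $(2^\theta)^+$ tuples $a_i$ in a full model. Their closures have size at most θ. By the Δ-system lemma, there are $i<l$ and an isomorphism $\operatorname{cl}(a_i)\to\operatorname{cl}(a_l)$ that sends $a_i$ to $a_l$ and fixes the intersection pointwise. By (b), its union with its inverse extends to an automorphism exchanging $a_i$ and $a_l$. This is a contradiction.

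Let $D$ be $2^\theta$-regular and $U$ any normal measure. Then $(M_P^I/D)^\theta/U$ is full and has size greater than $2^\theta$. By (c) and Corollary 9, $T_P$ has the global ncp. ∎

### The first example

Let $P$ be the disjoint union of θ chains of length θ. We identify $M_P$ with the tree of sequences of ordinals below θ that are constant on each of finitely many intervals.

In any frame, a branch of $jM_P$ is eventually constant, so it belongs to $W$. By Lemma 10, the reduct of $jM_P$ is saturated. In Step 1 of Section 3, take $T_0=T_P$ and add the axiom that $m$ is a fixed copy of $M_P$, named by a constant $c_A$. The same proof shows that the resulting theory is consistent. It witnesses Theorem 1(c), so $T_P$ is predictable.

Let $s_\alpha$ be the zero sequence of length α, and obtain $M_\alpha$ from $M_P$ by removing the cone of $s_{\alpha+1}$. Reindexing the successors of $s_\alpha$ gives an isomorphism $M_\alpha\to M_P$ fixing any prescribed small subset of $M_\alpha$. Hence $M_\alpha\prec M_P$. Every small subset of $M_P$ lies in some $M_\alpha$.

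Let $p\in S^x(M_P)$ contain $f_\beta(x)=s_\beta$ for all β. The set $\{b:(f_{\alpha+1}(x)=b)\in p\}$ is nonempty and disjoint from $M_\alpha$. So $p$ is not definable over any $M_\alpha$. This proves Theorem 2(1).

### The second example

We use Shelah's ZFC theorem on partial squares [S3, Lemma 4.4], in the following form. For every regular uncountable γ there are a stationary set $S\subseteq\{\delta<\gamma^{++}:\operatorname{cf}\delta=\gamma\}$ and clubs $C_\delta\subseteq\delta$ of cardinality γ, for $\delta\in S$, such that
$$C_\delta\cap\xi=C_{\delta'}\cap\xi\quad\text{whenever }\xi<\delta,\delta'\text{ is a limit point of both clubs.}\tag{C}$$

By Shelah's club-guessing argument, we may also assume that every club of $\gamma^{++}$ contains some $C_\delta$. To see this, try replacing $C_\delta$ by $C_\delta\cap E$ for a club $E$, keeping only those δ that are limit points of $E$. This preserves (C). If no $E$ works, build decreasing clubs $\langle E_\zeta:\zeta<\gamma^+\rangle$ with $E_{\zeta+1}$ witnessing the failure of $E_\zeta$. For a limit point $\delta\in S$ of their intersection, the sets $C_\delta\cap E_\zeta$ strictly decrease $\gamma^+$ times, which is impossible.

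Fix such a system for each regular uncountable $\gamma<\theta$. Let $c^\gamma_\delta$ enumerate the first γ elements of $C_\delta$. Let $P_i$ consist of all pairs $(\gamma,\,c^\gamma_\delta{\restriction}(i+2))$ with $i<\gamma$. Order these pairs by equality of the first coordinate and extension of the second.

**$T_P$ is λ-stable.** Let $N_0\models T_P$ have size λ. Embed it in a larger regular ultrapower $N$ of $M_P$, with frame $W$.

A branch of $N_0$ belongs to $W$ and has an increasing tail. That tail gives an ordinal γ and a continuous increasing function $c$ on θ, all of whose proper initial segments are initial segments of functions $c^\gamma_\delta$ of $W$. Two such functions with the same γ and the same supremum have cofinally many common limit points. By (C) in $W$, they are equal. So the branch is determined by one of its nodes and the ordinal $\sup c$. The nodes of $N_0$ mention at most λ ordinals, and $\sup c$ is a limit of these. Thus $N_0$ has at most λ branches.

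By Lemma 10(b), $\operatorname{tp}(a/N_0)$ is determined by the isomorphism type of $(\operatorname{cl}(a),a)$ and the sets $\{s\in N_0:s\le a_e\}$, for the coordinates $a_e$ of $a$. Each of these sets is a branch or has a greatest element. There are only θ isomorphism types, since above some level below θ the closure consists of nonsplitting chains and their leaves. So there are at most $\lambda^{<\theta}=\lambda$ types.

**$T_P$ is not predictable.** Let $x$ be one variable and $\Delta_i=\{f_\alpha(x)=y:\alpha\le i\}$. For a node $t$ of level at least $i$, its $\Delta_i$-type over $M_P$ carries the same information as $t{\restriction}i$. Suppose $M_P$ has a predictor for $\langle\Delta_i:i\le\gamma_0\rangle$. Take a regular uncountable γ with $\gamma_0<\gamma<\theta$, write $c_\delta=c^\gamma_\delta$, and put
$$t_\delta=\langle(\gamma,\,c_\delta{\restriction}(i+2)):i<\gamma\rangle\in M_P.$$

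The node $t_\delta{\restriction}i$ is determined by $c_\delta{\restriction}(i+1)$, while $t_\delta{\restriction}(i+1)$ determines $c_\delta(i+1)$. So the predictor assigns to each sequence $c=c_\delta{\restriction}(i+1)$, with $i<\gamma_0$, a set $F'(c)\subseteq\gamma^{++}$ of size at most γ such that
$$\forall\delta\in S\ \ \exists i<\gamma_0\quad c_\delta(i+1)\in F'(c_\delta{\restriction}(i+1)).$$

By (C), each such $c$ is determined by finitely many of its values: those from its last limit index onward, or all of them if $c$ is finite. Hence at most $\gamma^+$ of these sequences are bounded by any given $\xi<\gamma^{++}$. There is therefore a club of ξ such that $\max c<\xi$ implies $F'(c)\subseteq\xi$. Any $C_\delta$ contained in this club contradicts the displayed statement. ∎

## 5. Proof of Theorem 3

We use σ-scattered orders of the kind studied by Galvin and Laver [La1]; compare [S, Example 1.10].

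For δ of uncountable cofinality, consider the order $\delta^*+\{0\}+\delta$, where $\delta^*$ is δ reversed. Let $L_\delta$ be the set of finite sequences of its nonzero elements, padded with zeros and ordered lexicographically. The *cone* $[t]$ of all extensions of $t$ is convex and isomorphic to $L_\delta$. Its cofinality and coinitiality are $\operatorname{cf}\delta$.

Call a cut a *gap* if its left side has cofinality ω and its right side has coinitiality ω. Cuts may have an empty side.

**(O1)** *Every cut is a gap, or its left side has cofinality $\operatorname{cf}\delta$, or its right side has coinitiality $\operatorname{cf}\delta$.*

This is clear if one side is empty. Suppose the cut splits $[t]$ but no $[t^\frown k]$. If $t$ is on the left, then the right side begins with a cone, because the positive $k$ are well-ordered. If $t$ is on the right, the left side ends with a cone. In the remaining case, the cut splits a decreasing ω-sequence of cones with empty intersection, so it is a gap.

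**(O2)** *Between any two points there is a cone.*

Let $s<t$ first differ at $n$. If $s(n)\ne0$, take $[s^\frown k]$ with $k>0$. Otherwise take $[t^\frown k]$ with $k<0$.

Let $T$ be the theory of $L_\theta$. It is unstable, since $L_\theta$ has an increasing θ-sequence. Fix λ, and let $\mathcal N$ be the class of λ-regular ultrapowers of $L_\theta$. By countable completeness, $L_\theta^I/D\cong L_\delta$ for $\delta=j_D\theta$. Moreover $\operatorname{cf}\delta>\lambda$, since functions $g_\xi:I\to\theta$, for $\xi<\lambda$, are bounded modulo $D$ by $i\mapsto\sup_{\xi\in w_i}g_\xi(i)$.

Let $N\in\mathcal N$. Call $A\subseteq N$ *closed* if $|A|\le\lambda$ and every gap approached by $A$ from one side is also approached by $A$ from the other. Elementary submodels of size at most λ are closed, because a formula can say that two ω-sequences converge to a gap from opposite sides.

A *hole* of $A$ is the set of points filling a given cut of $A$, when that set is nonempty. For closed $A$, (O1) has two consequences.

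* A cut of $A$ is unfilled iff its left side has a cofinal ω-sequence converging to a gap.
* Every hole has cofinality and coinitiality greater than λ. Indeed, at either end of the hole, the outer side of the cut is empty or is generated by a subset of $A$. By closedness, that cut is not a gap.

Let $N,N'\in\mathcal N$. An order isomorphism $\pi:A\to A'$ between closed subsets of $N$ and $N'$ is *exact* if each strictly monotone ω-sequence in $A$ converges to a gap iff its image does. An exact map matches holes with holes, and its inverse is exact.

**Claim.** *Every exact map extends to an exact map whose domain contains any prescribed set of size at most λ.*

*Proof.* Enlarge the prescribed set to $B\prec N$ with $A\subseteq B$ and $|B|\le\lambda$. By (U1), there is an elementary embedding $e:B\to N'$. For each hole $H$ of $A$, use (O2) to choose an isomorphism $k_H$ from $N'$ onto a cone inside the matching hole of $A'$. Extend π by $k_H\circ e$ on $B\cap H$. The extension preserves order.

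Consider a strictly monotone ω-sequence in $B$. We show that it converges to a gap iff its image does, and that in this case the range approaches the image gap from the other side. This proves both closedness of the range and exactness.

If the sequence is interleaved with a strictly monotone sequence from $A$, both assertions follow from exactness of π. Otherwise a tail lies in a single hole $H$. Convergence to a gap is preserved and reflected by $e$, which is elementary. The same holds for $k_H$, whose range is convex with uncountable cofinality and coinitiality. If the sequence does converge to a gap, that gap is interior to $H$. Since $B$ is closed, a sequence in $B\cap H$ approaches it from the other side. The image of that sequence approaches the image gap. ∎

Exact maps therefore form a back-and-forth system, so they preserve all formulas.

Let Γ be a consistent set of at most λ formulas over $N=L_\theta^I/D\in\mathcal N$. Take $A\prec N$ of size at most λ containing the parameters. By (U1) and (U3), Γ is realized in $N^I/D\in\mathcal N$. The identity on $A$ is an exact map from $N^I/D$ to $N$. Extending it to the realization gives a realization in $N$. By (U2), $T$ is λ-minimal. The argument even allows λ free variables.

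Finally, consider the cut of $N$ between the adjacent cones $[\langle k\rangle]$ and $[\langle k+1\rangle]$, where $k>0$. Its cofinality and coinitiality exceed λ, so it determines a consistent type. For any closed $A$, some hole of $A$ contains points $b,b'$ on opposite sides of this cut. The map $\mathrm{id}_A\cup\{(b,b')\}$ is exact, so the cut is not definable over $A$. Hence the type is not definable. ∎

## 6. Proof of Theorem 4

An expansion satisfying (L) passes to ultrapowers and restricts to elementary submodels. By (U1), if one model of $T$ has such an expansion, then all do.

**Lemma 11.** *A formula φ is learnable iff there is a consistent $T^+\supseteq T$ such that every φ-type over every model of $T^+$ is definable, with parameters, in the vocabulary of $T^+$. In particular, stable theories are learnable.*

*Proof.* Suppose φ is learnable, and let $T^+$ be $T$ together with (L). Given a φ-type $p$ over a model of $T^+$, choose $b_i$ recursively, for as long as possible, so that $R_i(\langle b_l:l\le i\rangle)$ disagrees with $p$ about $\varphi(x,b_i)$. Since $p$ is consistent, (L) forces the recursion to stop at some $i<\gamma$. Then $R_i(\langle b_l:l<i\rangle,y)$ defines $p$.

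Conversely, suppose φ is not learnable, and let $T^+\supseteq T$ be consistent. We may assume it has Skolem functions. Take a large regular $\Lambda=\Lambda^{<\theta}$ and new tuples of constants $b_\xi$, for $\xi<\Lambda$. List all formulas in $y$ of the resulting language as $\psi_\xi(y)$, so that $\psi_\xi$ mentions only constants $b_\eta$ with $\eta<\xi$. For small $u\subseteq\Lambda$, consider the sentence
$$\exists x\bigwedge_{\xi\in u}\big(\varphi(x,b_\xi)\leftrightarrow\neg\psi_\xi(b_\xi)\big).$$

Enlarge $u$, keeping it small, so that it contains all indices mentioned by its own formulas. In any model of $T^+$, these formulas define relations $R_i$, for $i<\operatorname{otp}(u)$. Those relations fail (L), so the constants can be interpreted to satisfy the sentence.

By compactness, all these sentences hold together in a model of $T^+$. Over the Skolem hull of the constants there is then a φ-type that disagrees with $\psi_\xi$ at $b_\xi$ for every ξ. It is not definable. The last assertion follows from Corollary 7(a). ∎

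**(i) ⇒ (ii).** Expand $M$ to satisfy (L), and let $p\in S_\varphi(M^J/E)$. By the proof of Lemma 11, $p$ is defined by some $R_i([\bar b],y)$. Let $q_s$ be the complete set of φ-formulas over $M$ defined by $R_i(\bar b(s),y)$. Let $\nu<\theta$ bound $\operatorname{spec}(\{\varphi,\neg\varphi\})$. By Łoś's theorem, for almost all $s$, every subset of $q_s$ of size at most ν is realized. These $q_s$ are consistent, and $p$ is their ultraproduct.

**(ii) ⇒ (iii).** Let $D$ be λ-regular. Extend a consistent set $\{\varphi(x,[b_\xi]):\xi<\lambda\}$ to a φ-type, and write that type as an ultraproduct of types $q_i$. Let $a(i)$ realize $q_i\cap\{\varphi(x,b_\xi(i)):\xi\in w_i\}$. Then $[a]$ realizes the given set.

**(iii) ⇒ (ii).** Given $p\in S_\varphi(M^J/E)$, apply (U3) with $\lambda\ge|J|+|p|$. Then $p$ is realized by some $[a]$ in $M'^J/E$, where $M'\succ M$. So $p$ is the ultraproduct of the types $\operatorname{tp}_\varphi(a(s)/M)$.

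**(iii) ⇒ (iv)** is trivial.

**Full saturation.** By (U3) and Corollary 9, for $\lambda\ge2^\theta$, local λ-minimality implies the ncp and λ-minimality implies the global ncp.

Conversely, assume (ii) and the global ncp. Let $N$ be a λ-regular ultrapower, with frame $W$, and let $p\in S^x(N)$. By (ii), each $p{\restriction}\varphi$ belongs to $W$, so $p\in W$. By regularity, any λ members of $p$ are covered by a set in $W$ of size less than $j\theta$ there. The intersection of that set with $p$ is realized, by Lemma 8(b).

**(iv) ⇒ (i), under the extra hypothesis.** We have just obtained the ncp. Suppose φ is not learnable. We construct an ultrafilter from a forcing name, in the spirit of the separation of variables of Malliaris and Shelah [MS].

Fix $M\models T$ of size θ, and put $Y=M^y$. Let $\mathbb P$ be the poset of small partial functions from $2^\theta$ to $Y\times2$. It is equivalent to the forcing that adds $2^\theta$ Cohen subsets of θ. It is θ-closed, has the $\theta^+$-chain condition, and has size $2^\theta$. We read a pair $(b,e)$ as the formula $\varphi^e(x,b)$, where $\varphi^1=\varphi$ and $\varphi^0=\neg\varphi$.

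A name for a function $Y\to2$ can be specified by θ labelled maximal antichains. There are $2^\theta$ such names, and each mentions at most θ coordinates. Since $\operatorname{cf}(2^\theta)>\theta$, we can list them as $\langle\dot q_\xi:\xi\in X\rangle$, with $X\subseteq2^\theta$, so that $\dot q_\xi$ mentions only coordinates below ξ.

**Claim.** *For every small $u\subseteq X$ there is $r\in\mathbb P$, with values $r(\xi)=(b_\xi,e_\xi)$ for $\xi\in u$, such that $\{\varphi^{e_\xi}(x,b_\xi):\xi\in u\}$ is realized in $M$ and $r\Vdash\dot q_\xi(b_\xi)\ne e_\xi$ for all $\xi\in u$.*

*Proof.* Enumerate $u$ increasingly as $\langle\xi_i:i<\gamma\rangle$. We describe a learner that builds a condition as it goes, making its choices by a fixed well-ordering. Before round $i$, the union of its earlier conditions has domain contained in $\xi_i$. Given $b$, it extends this condition below $\xi_i$ to decide a value $d$ for $\dot q_{\xi_i}(b)$. It predicts $d$, and then puts $(b,1-d)$ at coordinate $\xi_i$.

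Since φ is not learnable, some $a\in M^x$ and some sequence of inputs make every prediction wrong. The final condition is as required, with $a$ as the realization. ∎

In a generic extension $V[G]$, the sets $\{s\in\mathbb P:s\supseteq r\}$, for $r\in G$, generate a proper θ-complete filter. By hypothesis, it extends to a θ-complete ultrafilter there. Fix a name $\dot U$ for such an ultrafilter.

For each $f:\mathbb P\to2^Y$ in $V$, choose $\xi_f\in X$ so that $\dot q_{\xi_f}$ names the pointwise $\dot U$-limit of $f$. For these $f$, and for small $u\subseteq X$, put
$$A_f=\{s:\ s(\xi_f)=(b,e)\text{ for some }b,e\text{ with }f(s)(b)\ne e\},$$
$$B_u=\{s:\ u\subseteq\operatorname{dom}s,\text{ and the formulas }s(\xi),\ \xi\in u,\text{ are jointly realized in }M\}.$$

Given a small family of these sets, apply the Claim to one set containing all the relevant $\xi_f$ and $u$. The resulting condition forces every member of the family into $\dot U$. So the family has nonempty intersection. By strong compactness in $V$, some ultrafilter $E$ on $\mathbb P$ contains all the $A_f$ and $B_u$.

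For $\xi\in X$, the function $s\mapsto s(\xi)$ represents an instance of φ or ¬φ over $M^{\mathbb P}/E$. Let Γ be the set of these instances. It has size at most $2^\theta$, and it is consistent because every $B_u$ belongs to $E$.

Let $M'\succ M$ and let $[a]$ be a tuple in $M'^{\mathbb P}/E$. Let $f(s)\in2^Y$ record the φ-type of $a(s)$ over $M$. Since $A_f\in E$, the tuple $[a]$ fails the formula of Γ indexed by $\xi_f$. Thus Γ is omitted in $M'^{\mathbb P}/E$ for every $M'\succ M$. By (U3), this contradicts (iv). ∎
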